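\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\tilde o}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{A Cartan--Hadamard theorem for intersections of three balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Cartan--Hadamard theorem for metric spaces in which three balls intersect, up to an arbitrarily small enlargement, whenever their Euclidean comparison balls do. A complete length space with this property is weakly contractible, as are all its open balls, and it is an absolute retract if its dimension is finite. In a simply connected length space, the property passes from small triples of points to all triples. Geodesics need not be unique, and no continuous selection of them is assumed. In particular, complete tripod spaces have trivial homotopy and homology in every degree. We also bound the lifetime of all persistent homology classes of these spaces.
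\end{abstract}

\section*{Introduction}
Non-positive curvature is a local condition with global topological consequences. By the theorem of Cartan and Hadamard, a complete Riemannian manifold of non-positive sectional curvature has a contractible universal cover. The theorem survives in the synthetic theories of Alexandrov and Busemann \cite{AB,BH}, where it has two parts. In a simply connected space, a local curvature bound becomes a global one, and a space with a global bound is contractible. Both parts rest on the fact that geodesics are unique and vary continuously with their endpoints.

Another approach to curvature does without geodesics and asks when distance balls intersect. It was introduced by Ba\v{c}\'ak, Hua, Jost, Kell and Schikorra \cite{BHJKS} and developed by Joharinad and Jost \cite{JJ,JJ2}, who connected it with hyperconvexity and with persistent homology. Its guiding principle is that three balls should have a common point whenever three Euclidean balls with the same radii and the same distances between their centers have one. We call this the \emph{three-ball comparison}. It holds in complete $CAT(0)$ spaces. It also holds in \emph{tripod spaces}, the geodesic spaces in which any three points $x_1,x_2,x_3$ admit a point $m$, not necessarily unique, with
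\[
d(x_i,m)+d(m,x_j)=d(x_i,x_j)\quad\text{for } i\neq j.
\]
These are the model spaces of \cite{JJ}, and they include hyperconvex spaces and $L^1$-spaces. Both parts of the Cartan--Hadamard theorem have remained open in this setting. The passage from local to global is raised in \cite{BHJKS}, where it is proved, for balls of equal radii, in spaces that are already assumed to be globally Busemann convex. As for topology, \cite{JJ} constructs homotopies between the geodesics of a tripod space, and both \cite{JJ} and \cite{JJ2} suggest that homological triviality may require conditions on more than three points.

We show that three points suffice, and we prove both parts. In a complete length space with the three-ball comparison, all homotopy groups of the space and of its open balls vanish (Theorem \ref{top}). A simply connected length space that satisfies the comparison locally satisfies it globally (Theorems \ref{glob} and \ref{glob3}). Hence a complete length space that satisfies it locally is aspherical (Theorem \ref{CH}). Here, the local condition is understood to be uniform on bounded sets, which is automatic in proper spaces. For all topological conclusions, we only need the comparison when two of the three balls are tangent.

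We should be precise about the hypothesis. The formal definitions in \cite{BHJKS} and \cite{JJ} test the principle on one triple of radii for each triple of centers, namely equal radii in the former and the Gromov products in the latter. We take the principle itself, for all radii, as the definition. We do not know whether the restricted conditions alone imply our conclusions. We do show that the condition of \cite{JJ} implies weak contractibility of a complete space $X$ when it is imposed on $X\times\R$ (Lemma \ref{line} and Corollary \ref{stable}).

Several special cases and relatives of our results are known. Hyperconvex spaces are contractible \cite{AP,Is}. A continuum with a mixer, for instance a continuous median, has trivial homotopy groups by a theorem of van Mill and van de Vel \cite{MV}. Miesch \cite{Mi} proved a Cartan--Hadamard theorem for spaces with a convex local geodesic bicombing and applied it to locally hyperconvex spaces. Bowditch \cite{Bo} proved one for spaces with unique medians. In these results, a continuous choice of geodesics or medians is available. Among discrete spaces, weakly modular graphs satisfy a local-to-global theorem \cite{CCHO} and have diagonal magnitude homology \cite{MNST}. Our proofs use three ideas from earlier work. The recursion of Section \ref{unions}, in which an intersection of balls is replaced by a union of smaller balls, is a metric analogue of the shelling of totally semimodular posets by Bj\"orner and Wachs \cite{BW}; a related recursion occurs in \cite{MNST}. The alternating procedure of Lemma \ref{overlap} is adapted from Alexander and Bishop \cite{AB}. In Section \ref{local}, we build a cover layer by layer, as is done for graphs in \cite{CCHO}.

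An example shows where the difficulty lies. In the plane with the maximum norm, the midpoints of $x=(-1,0)$ and $y=(1,0)$ are the points $(0,t)$ with $|t|\le 1$. For $z=(0,2)$, Euclidean comparison asks for a midpoint within distance $\sqrt3$ of $z$, that is, for $t\ge 2-\sqrt3$. For $z=(0,-2)$, it asks for $t\le \sqrt3-2$. Each request can be met, but not by the same midpoint. Thus the comparison does not single out any geodesic along which to contract the space. It also does not permit the usual gluing of two comparison triangles along a common side.

\section{Intersection of balls}\label{balls}
Let $(X,d)$ be a metric space. We write $B(x,r)$ for closed balls and $U(x,r)$ for open balls. A \emph{chain} is a finite sequence of points, and its length is the sum of its steps, the distances between consecutive points. A metric space is \emph{intrinsic} if any two points are joined by chains with arbitrarily small steps and with length arbitrarily close to their distance. Length spaces are intrinsic, and complete intrinsic spaces are length spaces. Products carry the metric $(d_1^2+d_2^2)^{1/2}$.

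For a triple $x_1,x_2,x_3\in X$, let $\bar x_1,\bar x_2,\bar x_3\in\R^2$ be a comparison triangle, that is, $|\bar x_i-\bar x_j|=d(x_i,x_j)$. Following \cite{JJ}, we put
\[
\rho((x_i),(r_i)):=\inf_{m\in X}\max_{i=1,2,3}\frac{d(m,x_i)}{r_i}
\]
for positive radii $r_1,r_2,r_3$.

\begin{defi}
The triple satisfies the \emph{three-ball comparison} if
\begin{equation}\label{rho}
\rho((x_i),(r_i))\le\rho((\bar x_i),(r_i))
\end{equation}
for all positive radii. Equivalently, for every $q\in\R^2$ and $\eps>0$ there is an $m\in X$ with
\begin{equation}\label{three}
d(m,x_i)\le|q-\bar x_i|+\eps,\qquad i=1,2,3.
\end{equation}
The triple satisfies the \emph{side comparison} if this holds for all $q$ on the three sides of the comparison triangle.

The space $X$ satisfies one of these conditions if all its triples do. It satisfies the condition \emph{locally} if for each bounded subset there is an $r>0$ such that all triples of diameter less than $r$ in that subset do.
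\end{defi}

If $X$ is proper, the local condition just says that every point has a neighbourhood in which all triples satisfy the comparison. The formal definition of non-positive curvature in \cite{JJ} is \eqref{rho} for the Gromov products, the radii with $r_i+r_j=d(x_i,x_j)$ for $i\ne j$.

Complete $CAT(0)$ spaces satisfy the three-ball comparison, because $1$-Lipschitz maps from subsets of $\R^2$ into them extend to $\R^2$ \cite{LS}. Tripod spaces satisfy it, because in them three pairwise intersecting closed balls have a common point \cite[Proposition 2.1]{MP}. The condition also passes to products. Indeed, it suffices to test \eqref{three} for $q$ in the comparison triangle, and if $q=\sum\lambda_j\bar x_j$ in barycentric coordinates, then
\[
|q-\bar x_i|^2=\sum_j\lambda_jd(x_i,x_j)^2-\sum_{j<k}\lambda_j\lambda_kd(x_j,x_k)^2
\]
is linear in the squared distances.

We need a notation for the comparison along a single side. Let $0\le s\le d(x,y)$. We call $m$ an \emph{$\eps$-point of $(x,y)$ at distance $s$} if
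\[
d(x,m)\le s+\eps,\qquad d(m,y)\le d(x,y)-s+\eps.
\]
Given a third point $z$, the squared distance from $\bar z$ to the corresponding point of the side $\bar x\bar y$ is
\begin{equation}\label{stewart}
S(s)=(1-t)d(x,z)^2+t\,d(y,z)^2-t(1-t)d(x,y)^2,\qquad s=t\,d(x,y).
\end{equation}
We say that $[x,y\,|\,z]_\sigma$ holds if for all $s\le\min\{\sigma,d(x,y)\}$ and all $\eps>0$ there is an $\eps$-point $m$ of $(x,y)$ at distance $s$ with $d(m,z)^2\le S(s)+\eps$. We omit $\sigma$ if $\sigma\ge d(x,y)$, and then the condition is symmetric in $x$ and $y$. The side comparison means that $[x,y\,|\,z]$ holds for each ordering of the triple. A space that satisfies it is intrinsic.

Each argument below makes finitely many choices of such points. Their number is fixed before the errors $\eps$ are chosen, and all estimates depend continuously on these errors. We write $a\lesssim b$ if $a\le b$ up to a term that tends to $0$ with the errors, and we speak of the point at distance $s$ \emph{provided by} $[x,y\,|\,z]$.

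We record a consequence of \eqref{stewart}. Let $c$ be provided by $[w,z\,|\,y]$, and then let $w'$ be provided by $[w,y\,|\,c]$. Let $\bar c$ and $\bar w'$ be the corresponding points on the sides of the comparison triangle of $(w,y,z)$. Since \eqref{stewart} is increasing in the two distances to the third point,
\begin{equation}\label{hinge}
d(w',c)\lesssim|\bar w'-\bar c|.
\end{equation}
The next estimate will be used throughout. What matters is that its error term is quadratic.

\begin{lemma}\label{euclid}
Let $u,v,z\in\R^n$ and $t>0$. Let $c$ be the point of the segment from $u$ to $z$ at distance $\min\{t,|u-z|\}$ from $u$. Then
\[
|v-c|+|c-z|\le|v-z|+\frac{|v-u|^2}{2t}.
\]
\end{lemma}
\begin{proof}
We may assume $c\ne z$. Let $a$ be the component of $v-u$ in the direction of $z-u$. Then
\[
|v-c|\le\frac{|v-c|^2+t^2}{2t}=t-a+\frac{|v-u|^2}{2t},
\]
while $|c-z|=|u-z|-t$ and $|v-z|\ge|u-z|-a$.
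\end{proof}

If $X$ satisfies the three-ball comparison, then so does $X\times\R$, and in particular $X\times\R$ is non-positively curved in the formal sense of \cite{JJ}. In the other direction, we have the following.

\begin{lemma}\label{line}
If $X\times\R$ satisfies \eqref{rho} for the Gromov products, then $X$ satisfies the side comparison.
\end{lemma}
\begin{proof}
Let $x,y,z\in X$ with $L=d(x,y)>0$, and let $0<t<1$. Choose $b\in\R$ with $b/\ell=2t-1$, where $\ell=(L^2+b^2)^{1/2}$. Consider the points
\[
P_1=(x,0),\qquad P_2=(y,b),\qquad P_3=(z,T).
\]
As $T\to\infty$, their Gromov products satisfy $r_1\to t\ell$, $r_2\to(1-t)\ell$ and $r_3\to\infty$, and the comparison angle at $\bar P_1$ has a limit in $(0,\pi)$.

Let $q\in\R^2$ attain $\bar\rho=\rho((\bar P_i),(r_i))$. It lies in the convex hull of those vertices for which $|q-\bar P_i|=\bar\rho r_i$. The triangle is nondegenerate, so $\bar\rho>1$, and $q$ cannot lie between two such vertices. Hence equality holds for all three, and the barycentric coordinates $\lambda_i$ of $q$ are positive. Testing a point of the side $\bar P_1\bar P_2$ gives $\bar\rho\le1+2r_1/r_3\to1$. So $q$ approaches the point dividing that side in the ratio $t:(1-t)$, and $\lambda\to(1-t,t,0)$.

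The hypothesis gives a point $M=(m,a)$ with
\[
\sum_i\lambda_id(M,P_i)^2\le\sum_{i<j}\lambda_i\lambda_jd(P_i,P_j)^2+\lambda_3^2.
\]
For real numbers $a,a_i$ we have $\sum\lambda_i(a-a_i)^2\ge\sum_{i<j}\lambda_i\lambda_j(a_i-a_j)^2$. So the displayed inequality remains true for the $X$-components alone. With $\mu=\lambda_3$ and $t'=\lambda_2/(1-\mu)$, it reads
\[
(1-\mu)E+\mu\,d(m,z)^2\le\mu(1-\mu)S(t'L)+\mu^2,
\]
where, with $\alpha=d(m,x)$ and $\beta=d(m,y)$,
\[
E=t'(1-t')\big((\alpha+\beta)^2-L^2\big)+\big((1-t')\alpha-t'\beta\big)^2\ge0.
\]
Thus $d(m,z)^2\le S(t'L)+\mu$ and $E\to0$. The latter forces $\alpha\to tL$ and $\beta\to(1-t)L$.
\end{proof}

\section{Unions of balls}\label{unions}
In this section, $X$ is a complete length space, and $\Omega\subset X$ is a subset all of whose triples satisfy the side comparison. The comparison enters only through the following lemma. It says that almost shortest paths from finitely many nearby points to a common target can be made to merge early.

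\begin{lemma}\label{merge}
For $n\ge1$ and $\delta,\eta>0$ there is a number $T=T_n(\delta,\eta)\ge\delta$, homogeneous of degree one in $(\delta,\eta)$, with the following property. If $x_1,\dots,x_n\in B(o,\delta)$, $B(o,T)\subset\Omega$ and $z\in\Omega$, then there is a $c\in B(o,T)$ with
\[
d(x_i,c)+d(c,z)\le d(x_i,z)+\eta,\qquad i=1,\dots,n.
\]
\end{lemma}
\begin{proof}
For $n=1$, take $c=x_1$ and $T=\delta$. For $n>1$, put
\[
T'=T_{n-1}(\delta,\eta/2),\qquad t=(T'+\delta)^2/\eta,\qquad T=T'+2t.
\]
Let $c'\in B(o,T')$ serve $x_1,\dots,x_{n-1}$ with error $\eta/2$. Let $c$ be the point at distance $\min\{t,d(c',z)\}$ provided by $[c',z\,|\,x_n]$. For $i<n$,
\[
d(x_i,c)+d(c,z)\lesssim d(x_i,c')+d(c',z)\le d(x_i,z)+\eta/2.
\]
Since $d(x_n,c')\le T'+\delta$, Lemma \ref{euclid} gives $d(x_n,c)+d(c,z)\lesssim d(x_n,z)+\eta/2$.
\end{proof}

We use singular homology with integer coefficients.

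\begin{lemma}\label{MVlemma}
Let $k\ge1$, and let $V_i^0\subset V_i^1\subset\dots\subset V_i^k$, $i\in I$, be open sets that all contain a point $o$. Write $V_J^l=\bigcap_{i\in J}V_i^l$ and $V^l=\bigcup_{i\in I} V_i^l$. Suppose that the map
\[
H_{k-p}(V_J^l,o)\to H_{k-p}(V_J^{l+1},o)
\]
is zero whenever $0\le l<k$, $1\le p\le k$ and $|J|=p+1$. Then the image of $H_k(V^0,o)$ in $H_k(V^k,o)$ lies in the sum of the images of the groups $H_k(V_i^k,o)$.
\end{lemma}
\begin{proof}
Since all the sets contain $o$, the Mayer--Vietoris double complex of the cover $(V_i^l)_i$ can be formed with chains relative to $o$. It gives a spectral sequence
\[
E^1_{p,q}=\bigoplus_{|J|=p+1}H_q(V_J^l,o)\ \Longrightarrow\ H_{p+q}(V^l,o),
\]
which is natural in $l$. In the associated filtration $F_0\subset\dots\subset F_k=H_k(V^l,o)$, the group $F_0$ is the sum of the images of the $H_k(V_i^l,o)$. For $p\ge1$, the passage from $l$ to $l+1$ is zero on $E^1_{p,k-p}$, hence on $E^\infty_{p,k-p}$, and so it maps $F_p$ into $F_{p-1}$. After $k$ passages, $F_k$ is mapped into $F_0$.
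\end{proof}

\begin{lemma}\label{cluster}
Let $k\ge0$, and assume that all open balls contained in $\Omega$ are $(k-1)$-connected. For $\delta,\eta>0$ there is a number $R_k(\delta,\eta)>\delta$, homogeneous of degree one, with the following property. Let $U_i=U(x_i,r_i)$, $i\in I$, be balls with
\[
d(o,x_i)\le\delta,\qquad r_i\ge R_k(\delta,\eta),\qquad U_i':=U(x_i,r_i+\eta)\subset\Omega.
\]
Then the image of $H_k(\bigcup U_i,o)$ in $H_k(\bigcup U_i',o)$ lies in the sum of the images of the groups $H_k(U_i',o)$. If $k=1$, then moreover every loop at $o$ in $\bigcup U_i$ is homotopic in $\bigcup U_i'$ to a product of loops each of which lies in a single $U_i'$.
\end{lemma}
\begin{proof}
We use induction on $k$. Open balls in a length space are path connected, so $R_0=2\delta$ will do. For $k\ge1$, put
\[
\eta'=\frac{\eta}{2k},\qquad T=T_{k+1}(\delta,\eta'),\qquad R_k=\delta+T+\max_{j<k}R_j(T,\eta').
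\]
Let $V_i^l=U(x_i,r_i+2l\eta')$ for $0\le l\le k$. Note that $B(o,T)\subset U_i\subset\Omega$. Fix $l<k$ and a nonempty $J\subset I$ with $|J|\le k+1$. For $c\in B(o,T)$, define
\[
r_c=\min_{i\in J}\big(r_i+(2l+1)\eta'-d(x_i,c)\big)\ \ge\ \max_{j<k}R_j(T,\eta').
\]
Then
\begin{equation}\label{sandwich}
V_J^l\ \subset\bigcup_{c\in B(o,T)}U(c,r_c)\ \subset\bigcup_{c\in B(o,T)}U(c,r_c+\eta')\ \subset\ V_J^{l+1}.
\end{equation}
The first inclusion is Lemma \ref{merge}, and the last is the triangle inequality.

For $j<k$, the induction hypothesis applies to the middle inclusion of \eqref{sandwich}. The balls $U(c,r_c+\eta')$ lie in $\Omega$, so their groups $H_j(\cdot,o)$ vanish. Hence $V_J^l\subset V_J^{l+1}$ induces zero on $H_j(\cdot,o)$ for all $j<k$, and Lemma \ref{MVlemma} applies.

For $k=1$, we have shown that each point of $U_i\cap U_{i'}$ can be joined to $o$ in $U_i'\cap U_{i'}'$. Cut the given loop into arcs that lie in single balls $U_i$, and insert such paths at the division points.
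\end{proof}

A space is \emph{weakly contractible} if it is path connected and all its homotopy groups vanish.

\begin{theo}\label{top}
Let $X$ be a complete length space, and let all triples in $\Omega\subset X$ satisfy the side comparison. Then every open ball contained in $\Omega$ is weakly contractible.

In particular, if $X$ satisfies the side comparison, then $X$ and all its open balls are weakly contractible. If $X$ also has finite covering dimension, then it is an absolute retract, and hence contractible.
\end{theo}
\begin{proof}
Let $k\ge1$, and suppose that all open balls in $\Omega$ are $(k-1)$-connected. By a \emph{perforated disc} we mean the closed disc $D^{k+1}$ with the interiors of finitely many disjoint closed round discs, contained in its interior, removed. We first show:
\begin{quote}
$(*)$ Every map $\varphi:S^k\to U(x,R)\subset\Omega$ extends to a map from a perforated disc to $U(x,R)$ that sends each inner boundary sphere into an open ball of radius at most $R/2$ contained in $U(x,R)$.
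\end{quote}
By compactness, $\varphi$ takes values in $U(x,R-\gamma)$ for some $\gamma>0$. Choose $\theta\in(0,1)$ with $\theta R/(1-\theta)<\gamma$. Put $K=R_k(1,\theta)$, and define $\delta$ by $(K+1)\delta=R/2$. For any $y$ and any $s>R/2$, we have
\[
U(y,s)=\bigcup_{y'\in B(y,\delta)}U(y',s-\delta),\qquad s-\delta\ge K\delta=R_k(\delta,\theta\delta).
\]
Suppose that $d(x,y)+s+\theta\delta\le R$. By Lemma \ref{cluster}, a $k$-cycle in $U(y,s)$ is then homologous in $U(x,R)$ to a finite sum of cycles in balls $U(y',s-\delta+\theta\delta)$. In this step, the radius drops by $(1-\theta)\delta$. The sum of the radius and the distance from the center to $x$ grows by at most $\theta\delta$.

We start with $U(x,R-\gamma)$ and repeat the step until the radius is at most $R/2$. Fewer than $R/((1-\theta)\delta)$ steps are needed, so the total growth is less than $\gamma$, and all steps are admissible. Thus the homology class of $\varphi$ in $U(x,R)$ is a sum of classes from balls of radius at most $R/2$ contained in $U(x,R)$. For $k\ge2$, all these balls are $(k-1)$-connected, so the Hurewicz theorem gives the same decomposition in $\pi_k(U(x,R))$. For $k=1$, we use the last assertion of Lemma \ref{cluster} in each step instead, and we obtain $\varphi$ as a product of conjugates of loops in such balls. In both cases, $(*)$ follows.

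Now let $\varphi:S^k\to U(x,R)\subset\Omega$, with values in $U(x,R-\gamma)$. Apply $(*)$ in $U(x,R-\gamma)$, then to each inner boundary sphere in its own ball, and so on. Each hole of the $n$th generation is assigned a ball of radius at most $2^{-n}R$, which contains the values of all later extensions inside that hole. A point of $D^{k+1}$ at which the map is never defined lies in a nested sequence of open holes. By completeness, the closures of their balls have exactly one common point, which we take as the value. The map is continuous at such a point, because the holes are neighbourhoods of it whose images have diameters tending to $0$. Any other point has a neighbourhood covered by finitely many perforated discs. We have thus extended $\varphi$ to a continuous map $D^{k+1}\to B(x,R-\gamma)\subset U(x,R)$. This completes the induction on $k$.

If $\Omega=X$, then $X$ is weakly contractible, since every compact subset lies in a ball. It is also locally $n$-connected for every $n$. A metrizable space of dimension at most $n$ that is $n$-connected and locally $n$-connected is an absolute retract \cite[Chapter V]{Hu}.
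\end{proof}

Completeness cannot be omitted, as $\R^n\setminus\{0\}$ with $n\ge2$ shows. Together with Lemma \ref{line}, the theorem gives the following.

\begin{coro}\label{stable}
If $X$ is complete and $X\times\R$ is non-positively curved in the sense of \cite{JJ}, then $X$ and all its open balls are weakly contractible.\qed
\end{coro}

\section{Comparison along a side}\label{sides}
The two lemmas of this section hold in any metric space, and they replace the gluing of comparison triangles. Fix points $x,y,z$, put $L=d(x,y)$, and let $S$ be as in \eqref{stewart}. For an $\eps$-point $m$ of $(x,y)$ at distance $s$, we call
\[
e(m)=\max\{0,\ d(m,z)^2-S(s)\}
\]
its \emph{defect}. The endpoints have defect $0$. Let $u,v$ be such points at distances $s_1<s_2$, and let $m$ be provided by $[u,v\,|\,z]$ at the fraction $t$ of the way from $u$ to $v$. Since $S(s)-s^2$ is affine in $s$,
\begin{equation}\label{defect}
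e(m)\lesssim(1-t)e(u)+t\,e(v).
\end{equation}

The first lemma combines two overlapping parts of a side.

\begin{lemma}\label{overlap}
Let $0<s<s'<L$ and $\sigma\ge s'-s$, and assume that $(x,y)$ has $\eps$-points at distance $s'$ for every $\eps>0$. Suppose that for some $\tau>0$:
\begin{enumerate}
\item[a)] $[x,v\,|\,z]$ holds for all $\tau$-points $v$ of $(x,y)$ at distance $s'$;
\item[b)] $[u,y\,|\,z]_\sigma$ holds for all $\tau$-points $u$ of $(x,y)$ at distance $s$.
\end{enumerate}
Then $[x,y\,|\,z]_{s+\sigma}$ holds.
\end{lemma}
\begin{proof}
Start with a point $v_0$ at distance $s'$. Given $v_{n-1}$, let $u_n$ at distance $s$ from $x$ be provided by $[x,v_{n-1}\,|\,z]$. Then let $v_n$ at distance $s'-s$ from $u_n$ be provided by $[u_n,y\,|\,z]_\sigma$. By \eqref{defect},
\[
e(v_n)\lesssim e(u_n)\lesssim\frac{s}{s'}\,e(v_{n-1}).
\]
So both defects can be made arbitrarily small. One more application of a) treats the distances in $[0,s']$, and one more application of b) treats the remaining ones up to $s+\sigma$.
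\end{proof}

The second lemma transfers the comparison from one side of a triangle to another.

\begin{lemma}\label{exchange}
Let $0<\sigma\le\infty$. Suppose there is a $\tau>0$ such that every point $w$ with
\begin{gather*}
d(x,w)<\sigma+\tau,\qquad d(x,w)+d(w,y)<L+\tau,\\
d(w,z)<\max\{d(x,z),d(y,z)\}+\tau
\end{gather*}
satisfies
\[
[w,z\,|\,y]_\tau\qquad\text{and}\qquad[w,y\,|\,c]_\tau\ \text{ for all } c\in U(w,2\tau).
\]
Then $[x,y\,|\,z]_\sigma$ holds.
\end{lemma}
\begin{proof}
Let $s<\min\{\sigma,L\}$, which suffices by continuity, and let $h=s/N\le\tau$. We construct points $w_0=x,w_1,\dots,w_N$, where $w_j$ is an $\eps$-point of $(x,y)$ at distance $jh$.

Given $w=w_j$, let $c$ at distance $\min\{\tau,d(w,z)\}$ be provided by $[w,z\,|\,y]_\tau$. Then let $w'=w_{j+1}$ at distance $h$ be provided by $[w,y\,|\,c]_\tau$. In the comparison triangle of $(w,y,z)$, the inequality \eqref{hinge} and Lemma \ref{euclid} give
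\[
d(w',z)\lesssim|\bar w'-\bar c|+|\bar c-\bar z|\le|\bar w'-\bar z|+\frac{h^2}{2\tau}.
\]
As in \eqref{defect}, $|\bar w'-\bar z|^2\lesssim S((j+1)h)+e(w)$. Therefore
\[
e(w_{j+1})\lesssim e(w_j)+Ch^2,
\]
where $C$ does not depend on $j$ or $N$. So $e(w_j)\lesssim Csh$ for all $j$. Since $S\le\max\{d(x,z),d(y,z)\}^2$, for large $N$ each $w_j$ satisfies the conditions needed to continue the construction. Finally, $e(w_N)$ becomes arbitrarily small as $N\to\infty$.
\end{proof}

\section{Local curvature bounds}\label{local}
Let $X$ be a length space that satisfies the side comparison locally, and fix $o\in X$. We shall unfold $X$ around $o$, one thin layer at a time.

\begin{defi}
A \emph{development of radius $R$ and scale $\eta$} is an intrinsic metric space $Y$ with a base point $\bo$ and a map $p:Y\to X$, $p\bo=o$, such that $f:=d(\bo,\cdot)<R$ on $Y$ and the following hold.
\begin{enumerate}
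\item[(D1)] $p$ preserves all distances that are less than $\eta$ in $Y$.
\item[(D2)] If $y\in Y$ and $z\in X$ satisfy $d(py,z)<\eta$ and $f(y)+d(py,z)<R$, then $z$ has a preimage at distance $d(py,z)$ from $y$.
\item[(D3)] $[x,y\,|\,\bo]$ and $[x,\bo\,|\,y]$ hold for all $x,y\in Y$.
\end{enumerate}
\end{defi}

The map $p$ is $1$-Lipschitz. By repeated use of (D2), the endpoint of a path of length $\ell<R-f(y)$ starting at $py$ has a preimage within distance $\ell$ of $y$. We refer to this as \emph{path lifting}.

\begin{lemma}\label{lift}
Let $c\in Y$ and $0<s\le R-f(c)$. If all triples in $U(pc,s)$ satisfy the side comparison, then $p$ maps $U(c,s)$ isometrically onto $U(pc,s)$.
\end{lemma}
\begin{proof}
Surjectivity follows from path lifting, and for radii up to $\eta/2$ the claim follows from (D1). Suppose that it holds for the radius $s_1$, and let $s_1<s_2\le\min\{s,s_1+\eta/10\}$.

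Let $u,v\in U(c,s_2)$ with $d(pu,pv)<\eta/2$. Choose $u_1,v_1\in U(c,s_1)$ within $\eta/10$ of $u$ and $v$. Then $d(u_1,v_1)=d(pu_1,pv_1)<7\eta/10$. Hence $d(u,v)<\eta$, and so $d(u,v)=d(pu,pv)$. Thus $p$ is injective on $U(c,s_2)$, and its inverse preserves distances less than $\eta/2$. The ball $U(pc,s_2)$ is intrinsic, because the comparisons $[\cdot,\cdot\,|\,pc]$ provide approximate midpoints inside it. So the inverse is $1$-Lipschitz, and the claim holds for $s_2$.
\end{proof}

The next lemma is the main step. The thickness of the new layer does not depend on the number of earlier layers.

\begin{lemma}\label{extend}
Let $0<r\le1$, $\eta=10^{-7}r$ and $R\ge r/2$. Suppose that all triples of diameter less than $r$ in $U(o,R+1)$ satisfy the side comparison. If there is a development of radius $R$ and scale $\eta$, then there is one of radius $R+\eta$ and scale $\eta$.
\end{lemma}
\begin{proof}
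Let $Y$ be the given development, and put $Y_0=\{f<R-\eta\}$.

\medskip\noindent
\emph{Step 1: $p$ preserves distances less than $1000\eta$ between points of $Y_0$.}
Let $y,y'$ be such points, and let $c$ at distance $\min\{r/4,f(y)\}$ be provided by $[y,\bo\,|\,y']$. Then $f(c)+d(c,y)\lesssim f(y)$, and by Lemma \ref{euclid},
\[
f(c)+d(c,y')\lesssim f(y')+\frac{(1000\eta)^2}{r/2}=f(y')+\frac\eta5.
\]
So $y$ and $y'$ lie in the ball $U(c,\min\{r/2,R-f(c)\})$, and Lemma \ref{lift} applies.

\medskip\noindent
\emph{Step 2: The new space.}
Let $P$ be the set of pairs $(y,z)\in Y_0\times X$ with
\[
d(py,z)<4\eta,\qquad F(y,z):=f(y)+d(py,z)<R+\eta.
\]
Call $(y,z)$ and $(y',z')$ \emph{adjacent} if $d(y,y')<300\eta$, and give a step between them the cost $d(z,z')$. The infimum of the total costs defines a pseudometric $D$ on $P$. It is at least $d(z,z')$, with equality for adjacent pairs. Let $Y'$ be the associated metric space, with base point $\bo=(\bo,o)$ and projection $p'(y,z)=z$. We establish four facts.

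\smallskip
(i) \emph{$p'$ preserves distances less than $200\eta$.} Consider a sequence of adjacent pairs $(y_i,z_i)$ of total cost less than $200\eta$. We claim that $d(y_0,y_i)=d(py_0,py_i)<208\eta$ for all $i$. Indeed, if this holds for $i$, then $d(y_0,y_{i+1})<508\eta$, and Step 1 gives it for $i+1$. So the first and the last pair are adjacent, which proves (i). We also see that two pairs $(y,z)$ and $(y',z)$ define the same point of $Y'$ exactly when $d(y,y')<8\eta$. By Step 1, this holds as soon as $d(y,y')<1000\eta$.

\smallskip
(ii) \emph{If $(y,z)\in P$ and $F(y,z)+d(z,z')<R+\eta$, then there is a pair $(w,z')\in P$ with}
\[
d(y,w)\le4\eta+d(z,z'),\qquad F(w,z')\lesssim F(y,z)+d(z,z').
\]
Take a path from $py$ to $z'$ of length $\ell\lesssim d(py,z)+d(z,z')$. If $\ell\le3\eta$, put $w=y$. Otherwise, lift all of the path except a final piece of length $3\eta$, and let $w$ be the point obtained. Then $f(w)\le f(y)+\ell-3\eta<R-2\eta$, so $w\in Y_0$, and the estimates follow.

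\smallskip
(iii) \emph{The distance $f'(\xi)=D(\bo,\xi)$ equals the infimum $G(\xi)$ of $F$ over the representatives of $\xi$.} Given a representative $(y,z)$, follow a fine, almost shortest chain from $\bo$ to $y$ through pairs $(w,pw)$. Then follow an almost shortest path from $py$ to $z$ through pairs $(y,z'')$. This shows that $\xi$ is joined to $\bo$ by arbitrarily fine chains of length arbitrarily close to $G(\xi)$. So $f'\le G$.

For the converse, since $G(\bo)=0$, it suffices to show $G(y',z')\le G(y,z)+d(z,z')$ for adjacent pairs. Note that $d(z,z')<308\eta$. Let $(y_1,z)$ be any representative of the point $(y,z)$. If $F(y_1,z)+d(z,z')\ge R+\eta$, this sum exceeds $G(y',z')$. Otherwise, (ii) applied to $(y_1,z)$ gives a pair $(w,z')$ with
\[
d(w,y')<312\eta+8\eta+300\eta<1000\eta.
\]
This pair represents the point $(y',z')$, so $G(y',z')\lesssim F(y_1,z)+d(z,z')$. This proves (iii).

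\smallskip
(iv) \emph{The map $y\mapsto(y,py)$ is a bijection from $Y_0$ onto $\{f'<R-\eta\}$. It carries $f$ to $f'$ and preserves distances less than $200\eta$ in both directions.} The statement about distances follows from Step 1 and the proof of (i). Each representative $(y_1,py)$ of $(y,py)$ has $F(y_1,py)=f(y_1)+d(y_1,y)\ge f(y)$, so $f'(y,py)=f(y)$. If $F(y,z)<R-\eta$, then path lifting gives a point $w\in Y_0$ over $z$ with $d(w,y)<4\eta$, and $(w,z)$ represents the same point as $(y,z)$.

\smallskip
By (ii) and (iii), $Y'$ satisfies (D2) with $R+\eta$ in place of $R$, even for $d(p'\xi,z')<100\eta$. From now on, we identify $Y_0$ with its image in $Y'$ and write $f$ for $f'$.

\medskip\noindent
\emph{Step 3: Comparison for nearby points of $(Y',D)$.}
We have two sources of comparisons. By (iv) and (D3),
\begin{equation}\label{old}
[u,\bo\,|\,y]_{4\eta}\quad\text{holds for } u,y\in Y_0 \text{ with } D(u,y)<100\eta.
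\end{equation}
Secondly, let $x,y,z\in Y'$ have mutual distances less than $50\eta$. Then
\begin{equation}\label{small}
[x,y\,|\,z]_\sigma\quad\text{holds whenever } f(x)+\sigma<R+\eta.
\end{equation}
Indeed, the comparison in $X$ provides a point for the projected triple. We lift it by (D2), starting from $x$, and by (i) the lift has the right distances.

We claim the following, for $y\in Y'$ and $4\eta<\delta\le25\eta$.
\begin{quote}
$(**)$ If $[u,\bo\,|\,y]_{4\eta}$ holds for all $u\in Y_0$ with $D(u,y)<\delta$, then $[x,\bo\,|\,y]_{4\eta}$ holds for all $x\in Y'$ with $D(x,y)<\delta-4\eta$.
\end{quote}
We may assume $x\notin Y_0$. Apply Lemma \ref{overlap} to the side $(x,\bo)$ and the third point $y$, with $s=3\eta$, $s'=6\eta$, $\sigma=4\eta$ and a small $\tau$. The initial $\eps$-points exist by (iii). A $\tau$-point $v$ at distance $6\eta$ has $f(v)+D(v,x)\le f(x)+2\tau<R+\eta$. So \eqref{small} gives $[v,x\,|\,y]$, which is condition a). A $\tau$-point $u$ at distance $3\eta$ lies in $Y_0$ and has $D(u,y)<\delta$, which gives condition b). This proves $(**)$.

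We now move the points into the new layer one at a time. In each use of Lemma \ref{exchange}, the number $\tau$ is chosen small, depending on the given points.

\begin{enumerate}
\item[1.] \emph{$[x,\bo\,|\,y]_{4\eta}$ holds for $x\in Y'$ and $y\in Y_0$ with $D(x,y)<21\eta$.} This is $(**)$ together with \eqref{old}.

\item[2.] \emph{$[x,y\,|\,\bo]$ holds for $x\in Y'$ and $y\in Y_0$ with $D(x,y)<20\eta$.} Apply Lemma \ref{exchange} with $z=\bo$. The points $w$ considered there have $D(w,y)<21\eta$ and $f(w)+\tau<R+\eta$. So $[w,\bo\,|\,y]_\tau$ holds by 1., and $[w,y\,|\,c]_\tau$ holds by \eqref{small}.

\item[3.] \emph{$[u,\bo\,|\,y]_{4\eta}$ holds for $u\in Y_0$ and $y\in Y'$ with $D(u,y)<10\eta$.} Apply Lemma \ref{exchange} to the side $(u,\bo)$ and the third point $y$, with $\sigma=4\eta$ and $3\tau<R-\eta-f(u)$. The points $w$ have $f(w)<f(u)+\tau$ and $D(w,y)<15\eta$. Both $w$ and the points $c\in U(w,2\tau)$ lie in $Y_0$. So $[w,y\,|\,\bo]$ holds by 2., and $[w,\bo\,|\,c]_\tau$ holds by \eqref{old}.

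\item[4.] \emph{$[x,\bo\,|\,y]_{4\eta}$ holds for all $x,y\in Y'$ with $D(x,y)<6\eta$.} This is $(**)$ together with 3.

\item[5.] \emph{$[x,y\,|\,\bo]$ holds for all $x,y\in Y'$ with $D(x,y)<5\eta$.} Argue as in 2., using 4.\ in place of 1.
\end{enumerate}

\noindent
\emph{Step 4: Comparison for all points.}
Replace $D$ by the infimum of the lengths of chains with steps less than $5\eta$. This does not change distances less than $5\eta$, and by (iii) it does not change $f$. The new metric is intrinsic, because 5.\ allows us to subdivide each step. Conditions (D1) and (D2) hold for it.

The comparison $[x,y\,|\,\bo]$ holds for pairs at distance less than $5\eta$. If it holds for pairs at distance less than $\delta$, then Lemma \ref{overlap}, with $s=L/3$, $s'=2L/3$ and $\sigma=\infty$, gives it for pairs at distance $L<3\delta/2$. So it holds for all pairs.

Finally, apply Lemma \ref{exchange} to a side $(x,\bo)$ and a third point $y$, with $\sigma=\infty$ and $\tau=\eta$. We have just proved $[w,y\,|\,\bo]$. The comparison $[w,\bo\,|\,c]_\eta$ for $c\in U(w,2\eta)$ follows from 4., since it involves only $f$ and distances less than $5\eta$. Hence $[x,\bo\,|\,y]$ holds, and (D3) is proved.
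\end{proof}

\begin{theo}\label{glob}
A simply connected length space that satisfies the side comparison locally satisfies it globally.
\end{theo}
\begin{proof}
There are developments of arbitrarily large radius. Indeed, given $R_*$, choose $r\le1$ such that all triples of diameter less than $r$ in $U(o,R_*+1)$ satisfy the comparison. The ball $U(o,r/2)$ is then a development of radius $r/2$, and Lemma \ref{extend} can be repeated until the radius reaches $R_*$.

Let $x,y\in X$ and $\eps>0$. Form a loop from paths joining $o$ to $x$, $x$ to $y$ and $y$ to $o$, each within $\eps$ of being shortest. Fix a null-homotopy of this loop. Choose $r_0\le1$ such that all triples of diameter less than $r_0$ in the $1$-neighbourhood of its image satisfy the comparison. Discretizing the homotopy gives closed chains $\kappa_0,\dots,\kappa_n$ based at $o$, contained in its image and with steps less than $r_0/10$. Here $\kappa_0$ is inscribed in the loop and passes through $x$ and $y$, the chain $\kappa_n$ is constant, and consecutive chains differ by the insertion or deletion of one point.

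Take a development whose radius exceeds the lengths of all these chains by more than $1$. By Lemma \ref{lift} with $s=r_0/2$, each $\kappa_i$ has a unique lift that starts at $\bo$ and has the same step lengths, and an insertion or deletion does not change the endpoint of the lift. So the lift of $\kappa_0$ is closed. It contains points $\tilde x,\tilde y$ over $x,y$ such that the side lengths of $(\bo,\tilde x,\tilde y)$ are within $\eps$ of those of $(o,x,y)$. We project the points provided by $[\tilde x,\tilde y\,|\,\bo]$ and let $\eps\to0$. This gives $[x,y\,|\,o]$, and $o$ was arbitrary.
\end{proof}

\begin{theo}\label{glob3}
A simply connected length space that satisfies the three-ball comparison locally satisfies it globally.
\end{theo}
\begin{proof}
By Theorem \ref{glob}, the side comparison holds globally. We shall use Kirszbraun's theorem \cite{Ki} that a $1$-Lipschitz map from a subset of $\R^n$ to $\R^2$ extends to $\R^n$. It shows that \eqref{three} remains valid if the comparison triangle is replaced by a Euclidean triangle with longer sides.

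Fix $x,y,z\in X$ and a point $q$ in their comparison plane. Choose $r\le1$ such that all triples of diameter less than $r$ in $U(z,|q-\bar z|+3)$ satisfy the three-ball comparison, and put $\tau=r/3$. Divide the segment from $\bar z$ to $q$ by points $q_0=\bar z,\dots,q_N=q$ into parts of length $h$. We construct $w_0=z,w_1,\dots,w_N$ with $d(w_j,w_{j+1})\lesssim h$ and
\begin{equation}\label{track}
d(w_j,x)^2\le|q_j-\bar x|^2+e_j,\qquad d(w_j,y)^2\le|q_j-\bar y|^2+e_j,
\end{equation}
where $e_j=jCh^2$ and $C$ does not depend on $j$ or $N$. Then $d(w_N,z)\lesssim|q-\bar z|$ and $e_N\to0$ as $N\to\infty$, which proves \eqref{three}.

Given $w=w_j$, let $\hat w,\hat x,\hat y$ be a comparison triangle for $(w,x,y)$. By \eqref{track}, the map sending the points $(q_j,\sqrt{e_j})$, $(\bar x,0)$, $(\bar y,0)$ of $\R^3$ to $\hat w,\hat x,\hat y$ is $1$-Lipschitz. Extending it to $(q_{j+1},\sqrt{e_j})$, we obtain $\hat q\in\R^2$ with
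\[
|\hat q-\hat w|\le h,\qquad|\hat q-\hat x|^2\le|q_{j+1}-\bar x|^2+e_j,\qquad|\hat q-\hat y|^2\le|q_{j+1}-\bar y|^2+e_j.
\]
Let $x'$ at distance $\min\{\tau,d(w,x)\}$ be provided by $[w,x\,|\,y]$. Then let $y'$ at distance $\min\{\tau,d(w,y)\}$ be provided by $[w,y\,|\,x']$. By \eqref{hinge}, the sides of $(w,x',y')$ are $\lesssim$ those of the corresponding triangle $(\hat w,\hat x',\hat y')$. The triple $(w,x',y')$ has diameter less than $r$. So there is a point $w_{j+1}$ whose distances from $w,x',y'$ are $\lesssim$ those of $\hat q$ from $\hat w,\hat x',\hat y'$. By Lemma \ref{euclid},
\[
d(w_{j+1},x)\lesssim|\hat q-\hat x'|+|\hat x'-\hat x|\le|\hat q-\hat x|+\frac{h^2}{2\tau},
\]
and likewise for $y$. Squaring gives \eqref{track} for $j+1$, provided that $N$ is so large that $e_N\le1$.
\end{proof}

We can now put the two parts together.

\begin{theo}\label{CH}
Let $X$ be a complete length space that satisfies the three-ball comparison locally. Then $X$ has a universal cover $\tilde X$, which satisfies the three-ball comparison globally. The space $\tilde X$ and all its open balls are weakly contractible, and in particular $\pi_k(X)=0$ for all $k\ge2$. If $X$ has finite covering dimension, then $\tilde X$ is an absolute retract.

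The same holds with the side comparison in place of the three-ball comparison.
\end{theo}
\begin{proof}
Given a bounded subset of $X$, let $r\le1$ be a scale at which the comparison holds in its $1$-neighbourhood. For $x$ in the subset, $U(x,r/2)$ is simply connected by Theorem \ref{top}. Hence $X$ has a universal cover, which is complete in the induced length metric. Each ball $U(x,r/2)$ is evenly covered, and almost shortest paths between points of $U(x,r/4)$ stay in it. So each ball $U(\tilde x,r/4)$ projects isometrically onto $U(x,r/4)$. Since bounded sets project to bounded sets, $\tilde X$ satisfies the comparison locally. It also has the same covering dimension as $X$. Now apply Theorems \ref{glob}, \ref{glob3} and \ref{top}.
\end{proof}

\section{Tripod spaces and persistent homology}\label{apps}
For the model spaces of \cite{JJ}, Theorems \ref{top} and \ref{CH} take the following form.

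\begin{coro}
A complete tripod space is weakly contractible, and it is an absolute retract if its covering dimension is finite. A compact length space in which every point has a neighbourhood that is a tripod space is aspherical.\qed
\end{coro}

For instance, no sphere $S^n$ with $n\ge1$ carries a tripod metric that induces its topology. For $n\ge2$, it does not even carry a length metric that satisfies the side comparison locally.

Next, let $VR_r(X)$ be the Vietoris--Rips complex, whose simplices are the finite subsets of $X$ of diameter less than $r$.

\begin{theo}\label{rips}
Let $X$ be a complete length space with the side comparison. For all $k\ge1$ and $r>0$, the inclusion $VR_r(X)\subset VR_{2kr}(X)$ is null-homotopic on every finite subcomplex of dimension at most $k$. In particular, it induces zero on $\pi_k$ and on $H_k$.
\end{theo}
\begin{proof}
Let $K$ be such a subcomplex, and order its vertices. We construct a map $g:K\to X$ that fixes the vertices and sends each simplex $v_0<\dots<v_j$ with $j\ge1$ into $U(v_0,jr)$. By induction on $j$, the boundary of this simplex is already mapped into $U(v_0,jr)$, because $d(v_0,v_1)<r$. Theorem \ref{top} then provides the extension.

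Since $X$ is weakly contractible, $g$ extends to the cone over $K$. Subdivide the cone so finely that the image of each simplex has diameter less than $r$. The values at the vertices define a simplicial map from the subdivided cone to $VR_r(X)$. Its restriction $g'$ to the subdivision of $K$ is null-homotopic.

For a simplex $\Delta$ of $K$, the images of the subdivision vertices in $\Delta$ include the vertices of $\Delta$ and lie in an open ball of radius $kr$. They therefore span a simplex of $VR_{2kr}(X)$. These simplices increase with $\Delta$ and carry both $g'$ and the inclusion of $K$. Hence the two maps are homotopic in $VR_{2kr}(X)$.
\end{proof}

Discrete spaces can only satisfy the comparison up to an error. We say that $X$ satisfies it \emph{coarsely} if \eqref{three} holds for every triple with $\eps$ replaced by $\phi(\operatorname{diam}\{x_1,x_2,x_3\})$, where $\phi$ is a nondecreasing function with $\phi(t)/t\to0$ as $t\to\infty$.

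\begin{coro}
If $X$ satisfies the three-ball comparison coarsely, then all its asymptotic cones are weakly contractible. Every finitely generated group quasi-isometric to $X$ is of type $F_\infty$.
\end{coro}
\begin{proof}
An asymptotic cone of $X$ is complete and satisfies the three-ball comparison without error. It is therefore a length space, and Theorem \ref{top} applies. Each asymptotic cone of the group is homeomorphic to one of $X$. By a theorem of Riley \cite{Ri}, a finitely generated group whose asymptotic cones are all $N$-connected is of type $F_{N+1}$.
\end{proof}

\section{Conclusions}
The comparison of three balls with Euclidean ones has the same basic topological consequences as the classical notions of non-positive curvature. It passes from small to large scales in simply connected spaces, and in complete spaces it forces all homotopy groups to vanish. Thus the deviation from tripod spaces, by which \cite{JJ} measures curvature, is a deviation from spaces that are trivial for both homology and homotopy. Conversely, a class in the Vietoris--Rips homology of a complete length space in degree $k$ that survives an increase of the scale by the factor $2k$ proves that some triple of balls violates the comparison.

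The reason why three points control all degrees can be seen in \eqref{sandwich}. Applied repeatedly, the comparison shows that an intersection of large balls with nearby centers is almost a union of such balls. This trades one degree of homology for one more application of the same argument, and no higher intersection property is needed.

Three questions remain open. First, we do not know whether the inequality \eqref{rho} for the Gromov products alone, or for equal radii alone, implies the side comparison or its topological consequences. Lemma \ref{line} shows that the first implication holds within any class of spaces that satisfy this inequality and that is closed under products with a line. Secondly, the radii $R_k$ in Lemma \ref{cluster} grow with $k$. In infinite dimensions, we therefore obtain weak contractibility, and we do not know whether every complete tripod space is contractible. Finally, for spaces that are not proper, our local-to-global theorems assume that the local scale is uniform on bounded sets, and we do not know whether this assumption can be dropped for complete spaces.

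\end{document}
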